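\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\dm}{d_{\max}}

\begin{document}
\title[Exact upper tail asymptotics for triangles]{Exact upper tail asymptotics for the number of triangles in random graphs with constant average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N$ count the triangles of $\cG(n,d/n)$, with $d>0$ fixed. The leading order of $\log\P(N\ge k)$ was found by Ganguly, Hiesmayr and Nam and by Chakraborty, van der Hofstad and den Hollander. We determine the probability itself, up to a factor $1+o(1)$, for all $k\le\binom n3-n^{2.1}$. The critical window turns out to be a single integer $k_*$: the ratio of $\P(N\ge k)$ to the Poisson tail tends to $1$ for $k<k_*$ and to infinity for $k>k_*$. For all $k_*<k\le\binom n3$ we give the second order term of the logarithm in closed form, and it exhibits two further phase transitions. We also find the law of the structure carrying the triangles. This disproves the conjecture of Chakraborty, van der Hofstad and den Hollander that the conditioned graph contains the largest clique having at most $k$ triangles.
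\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A sparse random graph can acquire many triangles by scattering them or by packing them into a nearly complete subgraph. This article gives an asymptotically exact account of the competition between the two. We state the results first and review the literature in Section \ref{review}.

Fix $d>0$, put $p=d/n$, and let $N$ be the number of triangles in $G=\cG(n,p)$. Write $L=\log n$ and $\lambda=d^3/6$. Then $N$ converges in law to $Z\sim\Poi(\lambda)$ \cite{Bol}. With $c_0=(3/\sqrt2)^{2/3}$, Ganguly, Hiesmayr and Nam \cite[Theorem 1.1]{GHN} proved that, for $k\to\infty$ and fixed small $\delta>0$,
\begin{equation}\label{old}
\P(N\ge k)=\begin{cases}e^{-k\log k+O(k)}&\text{if }k^{1/3}\log k<(c_0-\delta)L,\\
n^{-(c_0+o(1))k^{2/3}}&\text{if }k^{1/3}\log k>(c_0+\delta)L\text{ and }k\le n^{1/10-\delta}.\end{cases}
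\end{equation}
The second estimate was proved for $k\gg L^3$ in \cite{CHH}. Our aim is to remove the errors from the exponents and to close the gap between the two regimes.

\subsection{Main results}
Given $k\ge1$, define the integer $s$ and the numbers $\rho\in[0,1)$, $\alpha$, $\kappa$ by
\[
k=\binom s3+\rho^2\binom s2,\qquad \alpha=\frac{\log s}{L},\qquad \kappa=\frac{s\log s}{L}.
\]
Let $x_n\sim L/\log L$ be the solution of $x\log\big(x/(e^{1/3}d)\big)=L$.

\begin{theorem}\label{thm1}
There are integers $k_*=k_*(n)=x_n^3/6+O(x_n^2)$ for which the following hold, uniformly in $k$.

1. The ratio $\P(N\ge k)/\P(Z\ge k)$ tends to $1$ for $k<k_*$, and to $\infty$ for $k_*<k\le\binom n3$.

2. For $k_*<k\le\binom n3$,
\[
\P(N\ge k)=\binom ns p^{\binom s2}\,n^{-(I+o(1))s},\qquad
I=\min\Big\{\kappa\rho^2,\ \rho,\ \rho^2+\tfrac12(1-\alpha)(1-\rho^2)\Big\}.
\]
\end{theorem}

The three entries of $I$ come from three constructions: $K_s$ together with disjoint triangles; $K_s$ together with one vertex of degree $\rho s$; and $K_{s+1}$ with $(1-\rho^2)s/2$ scattered edges removed.

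The exact formula is a sum over shapes that include all three. A shape is $K_v$ minus a star with $h$ edges and $m$ further edges. To separate the star from typical degrees we use the cutoffs
\[
T_-=\lceil(\log s)^{1/4}\rceil,\qquad T_+=\lceil(\log s)^{20}\rceil .
\]
Let $T_0=T_-$ if $s\le n^{3/5}$ and $T_0=T_+$ otherwise. Let $T(q)$ equal $2$, $T_-$ or $T_+$ according as $q\le s^{1/100}$, $s^{1/100}<q\le s^{3/5}$ or $q>s^{3/5}$.

\begin{definition}\label{type}
For a triple $\tau=(v,h,m)$ of nonnegative integers put $q=h+m$ and $r=v-1-h$. We call $\tau$ a \emph{type} if $|v-s|\le\log s$, $m\le s\log s$, and either $h=0$ or
\[
h\ge T(q),\qquad r\ge T_0,\qquad\text{and } r>v/100\text{ unless }m=0.
\]
Let $g_\tau=\binom{\binom v2}{m}$ if $h=0$ and $g_\tau=v\binom{v-1}h\binom{\binom{v-1}2}{m}$ if $h>0$. Set
\[
M_\tau=\binom nv g_\tau\,p^{\binom v2-q}(1-p)^q,\qquad \Delta_\tau=\binom v3-q(v-2)+\binom h2 .
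\]
With all variables independent and $D_u\sim\Bin(v,p)$, let
\[
O_v=Z+\sum_{u=1}^{n-v}\binom{D_u\wedge T_0}2,\qquad
Y_\tau=\Bin\big(m,1-(1-h/v)^2\big)+\Big(\Poi(2m^2/v)\wedge\lfloor m^{3/2}\rfloor\Big),
\]
except that $Y_\tau=0$ if $q\le s^{1/100}$. Finally put
\[
\Psi_\tau=M_\tau\,\P(\Delta_\tau+Y_\tau+O_v\ge k).
\]
Let $\Psi(k)$ be the sum of $\Psi_\tau$ over all types if $s\ge x_n-\log x_n$, and $\Psi(k)=0$ otherwise.
\end{definition}

Thus $\Psi$ involves only binomial coefficients and independent Poisson and binomial variables.

\begin{theorem}[Exact asymptotics]\label{thm2}
Uniformly in $1\le k\le\binom n3-n^{2.1}$,
\[
\P(N\ge k)=(1+o(1))\big(\P(Z\ge k)+\Psi(k)\big).
\]
\end{theorem}

Each summand is the probability of a structure. Write $\dm$ for maximum degree. A graph $F$ with $v$ vertices and $q$ edges \emph{has type} $\tau$ in the following cases.
\begin{itemize}
\item $q\le s^{1/100}$, and the edges of $F$ form an $h$-edge star and a matching disjoint from it.
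\item $q>s^{1/100}$, $h=0$, and $\dm(F)<T_\tau:=T(q)$.
\item $q>s^{1/100}$, $h>0$, and a vertex $w$ of degree $h$ has $\dm(F-w)<T_\tau:=\max(T(m),T_-)-1$.
\end{itemize}
A graph has at most one type, and $w$ is unique. Call a triangle \emph{simple} if it shares no edge with another triangle. For $W\subseteq[n]$, let $\cA_W$ be the event that every vertex outside $W$ has fewer than $T_0$ neighbors in $W$ and that $G-W$ has at most $s^{5/2}$ non-simple triangles. We call $W$ a \emph{core of type $\tau$} if $\cA_W$ holds and the complement of $G[W]$ has type $\tau$.

\begin{theorem}[Structure theorem]\label{thm3}
Conditionally on $N\ge k$, the following hold with high probability.

1. If $k<k_*$, all triangles of $G$ are vertex-disjoint.

2. If $k_*<k\le\binom n3-n^{2.1}$, there is a unique core. The law of its type is within $o(1)$ of $(\Psi_\tau/\Psi(k))_\tau$ in total variation.

3. Suppose $k\gg L^3$, $\alpha\to\alpha_0<1$ and $\rho\to\rho_0\in(0,1)$. Put $\rho_c=(1-\alpha_0)/(1+\alpha_0)$.
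\begin{itemize}
\item If $\rho_0<\rho_c$, the core has $v=s+1$, $h\sim(1-\rho_0)s$ and $m=o(s)$. If also $\rho_0<1/2$, then $m=0$, so $G$ contains $K_s$.
\item If $\rho_0>\rho_c$, the core has $v=s+1$, $h=o(s)$ and $m\sim(1-\rho_0^2)s/2$, and $G$ contains no $K_s$.
\end{itemize}
\end{theorem}

It is conjectured in \cite[Section 1.6]{CHH} that the conditioned graph contains $K_s$. Part 3 shows that this is false in general. For instance, if $k=n$ then $\rho_c=1/2$ and $\rho^2$ is equidistributed as $n$ varies. So the conjecture holds along a set of $n$ of density $1/4$ and fails along a set of density $3/4$.

\begin{remark}
For the last $n^{2.1}$ values of $k$ we prove Theorem \ref{thm1} but no formula with relative error $o(1)$. Theorem \ref{thm2} cannot hold as stated up to $\binom n3$, because no room is left for the triangles counted by $Z$. Indeed, at $k=\binom n3-n+3$ the probability is $p^{\binom n2}$, which is much less than $\Psi_{(n,0,1)}$.
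\end{remark}

\subsection{Previous work}\label{review}
When $np\to\infty$, the usual question is the probability that $N\ge(1+\delta)\E N$. The order of its logarithm was found by Chatterjee \cite{Cha} and by DeMarco and Kahn \cite{DK}. The constant was obtained for slowly decaying $p$ in \cite{CD,LZ}, and essentially for all $p\gg1/n$ by Harel, Mousset and Samotij \cite{HMS}.

For constant average degree, \cite{GHN} and \cite{CHH} prove \eqref{old}. They also show that in the second regime $(1+o(1))s$ vertices span $(1-o(1))k$ triangles. Extensions to cycles and to regular graphs are given in \cite{MS} and \cite{BRC}. All of these estimates are logarithmic. Estimates with relative error $o(1)$ are known for the lower tail: see Frieze \cite{Fri} and the recent work of Lintott, Perkins and Yap \cite{LPY}.

\subsection{Idea of proof}
As in \cite{GHN}, we separate disjoint from overlapping triangles by the BK inequality, and find a near-clique by stability in the Kruskal--Katona theorem. The window has width one for a simple reason. One more triangle costs a factor $\lambda/k$ in the Poisson scenario. It costs far less in the clique scenario, which has only $o(k)$ simple triangles.

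Next we compare $G$ with a true clique. A vertex with $D$ wrong adjacencies contributes about $\binom D2$ triangles beyond the linear term, at a cost concave in $\binom D2$. So only one vertex can be exceptional, as in the one big jump principle for stretched exponential sums \cite{Nag}. On the scale $sL$ this yields a one-dimensional variational problem with value $I$.

For the exact formula we bound each unwanted configuration by a small multiple of $\P(N\ge k)$, by moving edges onto the exceptional vertex. What remains is a moderate deviation problem for paths of length two in a sparse uniform random graph. We solve it by exposing edges one at a time, as in \cite{GGS}, and applying Lindeberg's replacement method. A logistic test function makes the replacement errors multiplicative.

\subsection{Organization of paper}
Section \ref{s2} contains lower bounds and Section \ref{s3} some tools. Section \ref{s4} constructs $k_*$, and Section \ref{s5} proves Theorem \ref{thm1}. Sections \ref{s6} and \ref{s7} treat the triangles outside and inside the core and prove Theorem \ref{thm2}. Section \ref{s8} proves Theorem \ref{thm3}.

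We argue along arbitrary sequences of parameters and pass to subsequences freely; this gives uniformity. Constants $c,C>0$ may depend on $d$ and vary between occurrences. We write $\Delta(H)$ for the number of triangles of $H$, and $N_0,N_1$ for the numbers of simple and non-simple triangles of $G$. Put
\[
\pi(k)=\P(N\ge k),\qquad \pi_1(k)=\P(N\ge k,\ N_1>0).
\]
A quantity, or the event it is the probability of, is \emph{negligible} if it is $o(\pi(k))$.

\section{Lower bounds}\label{s2}

Let $\nu$ be the maximal number of edge-disjoint triangles in $G$. The usual first moment bound gives
\begin{equation}\label{nu}
\P(\nu\ge j)\le\lambda^j/j!\le e^\lambda\P(Z\ge j).
\end{equation}

\begin{lemma}\label{poi}
Let $n-n^{0.7}\le n'\le n$ and $j\le n^{0.1}$. The probability that $\cG(n',p)$ has exactly $j$ triangles, all simple, is $(1+o(1))\P(Z=j)$. The same holds with ``vertex-disjoint'' in place of ``simple''.
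\end{lemma}

\begin{proof}
The expected number of families of $j$ edge-disjoint triangles is at most $\lambda^j/j!$. Given one, the remaining vertices span no triangle with probability $e^{-\lambda}+o(1)$. Conversely, the expected number of vertex-disjoint families is $(1-o(1))\lambda^j/j!$. Given one, Harris' inequality shows that there is no other triangle with probability at least $(1-p^3)^{\binom n3}(1-p^2)^{3jn}=e^{-\lambda}-o(1)$.
\end{proof}

Put $B(k)=\binom nsp^{\binom s2}n^{-sI_0}$, where $I_0=I_0(k)=\min\{\rho,\ \rho^2+\frac12(1-\alpha)(1-\rho^2)\}$.

\begin{lemma}\label{plant}
Let $k\to\infty$ with $k<\binom n3$. Suppose that $j=0$, or that $j\le k/2$ and $k\le L^4$. Then $\pi_1(k)\ge \frac{\lambda^j}{j!}B(k-j)\,n^{-o(s)}$.
\end{lemma}

\begin{proof}
Let $j=0$. Choose a set $W$ of $s+1$ vertices and forbid all edges leaving it, at a cost $e^{-O(s)}$. On $W$ plant either $K_s$ and a vertex of degree $\min(s,\lceil\rho s\rceil+1)$, or $K_{s+1}$ minus any $m=\lfloor(1-\rho^2)s/2\rfloor$ edges. There are $n^{\alpha m+o(s)}$ choices of the latter kind. All these graphs have at least $k$ triangles. Since $W$ is a component of $G$, each outcome is counted at most $n$ times. The two constructions give the two entries of $I_0$. For $j>0$, plant for $k-j$ and apply Lemma \ref{poi} to $G-W$.
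\end{proof}

\section{Graph theoretic and analytic tools}\label{s3}

We use three known results. The BK inequality \cite{BK} states that two increasing events occur on disjoint edge sets with probability at most the product of their probabilities. The Kruskal--Katona bound states that a graph with $t$ triangles has at least $\frac12(6t)^{2/3}$ edges. Its stability version (\cite{Kee}, \cite[Section 3]{GHN}) states that for each $\e>0$ there is $\e'>0$ with the following property. A graph with at most $(1+\e')x^2/2$ edges and at least $(1-\e')x^3/6$ triangles has a set of at most $(1+\e)x$ vertices spanning at least $(1-\e)x^3/6$ triangles.

By inclusion--exclusion, the complement of a graph $F$ with $v$ vertices and $q$ edges has
\begin{equation}\label{Q}
\binom v3-q(v-2)+Q(F)\ \text{ triangles},\qquad Q(F)=\sum_x\binom{\deg_Fx}2-\Delta(F).
\end{equation}
Adding an edge $xy$ to $F$ raises $Q$ by the number of vertices adjacent to $x$ or $y$. In particular $Q$ is nonnegative and increasing.

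\begin{lemma}\label{phi}
The continuous periodic function $\phi(x)=\sqrt{\{x\}}-\{x\}$ satisfies $\phi(x+y)\le\phi(x)+\phi(y)$, strictly unless $x$ or $y$ is an integer.
\end{lemma}

\begin{proof}
Take $x,y\in(0,1)$. If $x+y\le1$, use strict concavity on $[0,1]$ and $\phi(0)=0$. Otherwise apply the same argument to $\phi(1-\cdot)$ at $1-x$ and $1-y$.
\end{proof}

The next lemma will show that enlarging the largest star is about twice as efficient as building another.

\begin{lemma}\label{grow}
Let $h\to\infty$, $h/a\to\infty$ and $\theta=h^{-1}\log(h/a)$. If $i$ is the least positive integer with $ih+\binom i2\ge x$, where $x>0$, then
\[
\big(C(h+i)/a\big)^{i-1}\le e^{(1+o(1))\theta x}.
\]
Moreover $\theta\binom D2\le\frac12D\log(D/a)$ for integers $ea\le D\le h+1$.
\end{lemma}

\begin{proof}
We have $(i-1)\big(\log(h/a)+\log C+i/h\big)\le(1+o(1))\theta\big((i-1)h+\binom{i-1}2\big)$, which gives the first claim. The second holds because $t^{-1}\log(t/a)$ decreases for $t\ge ea$.
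\end{proof}

\begin{lemma}\label{smooth}
Let $\Lambda\ge1$ and let $X$ have mean $\mu$. Suppose that $X$ is Poisson, or that $X$ is binomial with success probability bounded away from $1$ and $\Lambda=o(\mu)$. For any independent integer variable $V$ and any integer $y$,
\[
\P(X+V\ge y-1)\le\big(1+C\sqrt{\Lambda/\mu}+C\Lambda/\mu\big)\P(X+V\ge y)+e^{-4\Lambda}.
\]
\end{lemma}

\begin{proof}
The prefactor bounds $\P(X=i)/\P(X=i+1)$ for $i\le\mu+C'(\sqrt{\mu\Lambda}+\Lambda)$. Larger values of $X$ have total probability at most $e^{-4\Lambda}$, by Chernoff's bound.
\end{proof}

\section{Rarity of overlapping triangles}\label{s4}

The first two results below are versions of results of \cite{GHN,CHH}, in the form and range that we need.

\begin{lemma}\label{rare}
Let $t\to\infty$ and $f=\frac12(6t)^{2/3}$. Then $\P(N_1\ge t)\le n^{-(1-o(1))f}$. For each $\e>0$ there is $\e'>0$ such that, outside an event of probability $n^{-(1+\e')f}$, if $N_1\ge t$ then some set of at most $(1+\e)(6t)^{1/3}$ vertices spans at least $(1-\e)t$ triangles.
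\end{lemma}

\begin{proof}
Put $x=t^{1/3}$ and $M=\lceil100x^2\rceil$, and fix $\delta>0$. We claim that, outside an event of probability $n^{-3x^2}$, some set $U$ of $O(x/\delta)$ vertices contains all but $O(\delta t)$ non-simple triangles.

Suppose $x\le n^{1/20}$. Let $J$ be the union of all copies in $G$ of $K_4$ minus an edge. If $e(J)\ge M$, there is a sequence of $\lceil M/5\rceil$ copies, each containing a new edge. Each copy brings more new edges than new vertices. So such a sequence exists with probability at most $(CM^4/n)^{M/5}\le n^{-M/10}$. If $e(J)<M$, let $U$ be the set of vertices of $J$-degree at least $\delta x$. The other vertices lie in at most $\delta xM$ triangles of $J$.

Suppose $x>n^{1/20}$, and let $U$ be the set of vertices of degree at least $\delta x$. If $M$ edges meet $U$, then $M$ edges meet some set of at most $u=\lceil2M/(\delta x)\rceil$ vertices. This has probability at most $n^u(eud/M)^M\le n^{-M/25}$. By \eqref{nu}, also $\P(\nu\ge M)\le n^{-M/25}$. Outside these events, at most $\delta xM$ triangles have exactly one vertex outside $U$. A triangle with two or more vertices outside $U$ uses an edge of a fixed maximal edge-disjoint family, and that edge has an end outside $U$. So there are at most $3M\delta x$ of these. The claim follows.

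For $e=O(x^2)$, the probability that some $O(x)$ vertices span $e$ edges is at most $n^{O(x)}2^{O(x^2)}p^e=n^{-e+o(x^2)}$. Now take $\delta$ small and apply the Kruskal--Katona bound and its stability version to $G[U]$.
\end{proof}

Since $\P(N_1>0)=O(1/n)$, it follows that $\P(N_1\ge t)\le n^{-ct^{2/3}}$ for all $t\ge1$.

For a vertex set $S$, let $j(S)$ be the number of simple triangles disjoint from $S$. Let $t(S)$ be the number of other triangles with at most one vertex in $S$. Then $t(S)$ is an increasing function of the edges not inside $S$. The probability that $i$ edge-disjoint triangles meet $S$ is at most $(C|S|/n)^i/i!$. Hence
\begin{equation}\label{ttail}
\P(t(S)\ge t)\le n^{-ct^{2/3}}\qquad\text{if }|S|\le 2n^{3/5}\text{ or }t\ge L^3 .
\end{equation}

\begin{proposition}\label{dich}
If $k$ is bounded, $\{N\ge k,N_1>0\}$ is negligible. If $k\to\infty$, then outside a negligible event it implies that $N\sim k$, that $N_0=o(k)$, and that some $(1+o(1))s$ vertices span $(1-o(1))k$ triangles.
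\end{proposition}

\begin{proof}
The first claim is clear. If $k\le L^4$, the BK inequality and \eqref{nu} give
\[
\P(N\ge k,\ N_1=t)\le n^{-ct^{2/3}}\P(\nu\ge k-t)\le Cn^{-ct^{2/3}}L^{5t}\P(Z\ge k).
\]
By Lemma \ref{poi}, the sum of these terms over $1\le t\le c'(L/\log L)^3$ is negligible for small $c'$.

Put $f_0=k\log k$ and $f_1=\frac12(6k)^{2/3}L$. By Section \ref{s2}, $\pi(k)\ge e^{-(1+o(1))\min(f_0,f_1)}$. For fixed $z_0,z_1\ge0$, the BK inequality gives
\[
\P(N_0\ge z_0k,\ N_1\ge z_1k)\le\exp\big(-(1-o(1))(z_0f_0+z_1^{2/3}f_1)\big).
\]
On $z_0+z_1\ge1$ we have $z_0+z_1^{2/3}\ge1$, with equality only at $(1,0)$ and $(0,1)$. By compactness, $(N_0,N_1)/k$ is within $o(1)$ of one of these points outside a negligible event. The first point is negligible unless $f_0\le2f_1$. In that case $k=O((L/\log L)^3)$, and the previous paragraph disposes of $1\le N_1=o(k)$. At the second point apply Lemma \ref{rare}.
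\end{proof}

\begin{proposition}\label{window}
Let $R(k)=\pi_1(k)/\P(Z\ge k)$. There is $k_*$ such that, uniformly, $R(k)\to0$ for $k<k_*$ and $R(k)\to\infty$ for $k_*<k\le\binom n3$.
\end{proposition}

\begin{proof}
For $k\ge L^4$, planting a clique gives $R(k)\to\infty$. Let $k\le L^4$. By Lemma \ref{poi} and \eqref{nu},
\begin{equation}\label{split}
\pi(k)=(1+o(1))\P(Z\ge k)+\pi_1(k).
\end{equation}
The event $\dm(G)\ge L^6$ is negligible. So by Proposition \ref{dich} there is $\e_n\to0$, independent of $k$, such that the graphs with
\[
N\ge k,\qquad N_1>0,\qquad N_0+1\le\e_nk,\qquad \dm<L^6
\]
have probability at least $\pi_1(k)-\e_n\pi(k)$. In such a graph, add a triangle on three vertices at mutual distance at least three. There are $(1-o(1))\binom n3$ choices. Each creates exactly one triangle, which is simple, and each resulting graph arises at most $\e_nk$ times. Thus
\[
\pi_1(k+1)\ge\frac{(1-o(1))\lambda}{\e_nk}\big(\pi_1(k)-\e_n\pi(k)\big),\qquad\text{whereas}\qquad \P(Z\ge k+1)\le\frac\lambda k\P(Z\ge k).
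\]
Consequently $R(k)\ge\e_n^{1/3}$ implies $R(k+1)\ge R(k)/(2\e_n)$. Let $k_*$ be the least $k$ with $R(k)\ge\e_n^{1/3}$.
\end{proof}

\section{Proof of Theorem \ref{thm1} via a variational problem}\label{s5}

The case $k=\binom n3$ is trivial. From now on $x_n-\log x_n\le s<n$, so that $s\log s\ge L-Cs$. For a set $S$, write $v=|S|$ and let $m$ be the number of non-edges in $S$. Let $D_x$ be the number of non-neighbors of $x$ in $S\setminus\{x\}$ if $x\in S$, and the number of neighbors of $x$ in $S$ if $x\notin S$.

\begin{proposition}\label{macro}
Put $B^*=\binom nsp^{\binom s2}n^{-sI}$. Then $B^*n^{-o(s)}\le\pi_1(k)\le B^*n^{o(s)}+o(\pi(k))$. Outside a negligible event, $\{N\ge k,N_1>0\}$ implies that there are a set $S$ and a vertex $w$ with $\max_xD_x\le v/2$ and
\[
|v-s|=o(\log s),\quad m=o(s\log s),\quad j(S)+t(S)=o(s^2\log s),\quad\sum_{x\ne w}\binom{D_x}2=o(s^2).
\]
\end{proposition}

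\begin{proof}[Proof of Theorem \ref{thm1}]
Part 1 follows from Proposition \ref{window} and \eqref{split}. For $|s-x_n|\le\log x_n$, Stirling's formula gives
\[
\log\frac{B^*}{\P(Z\ge k)}=\frac{s^2}2\Big(s\log\frac s{e^{1/3}d}-L\Big)+O(sL)=\Big(\frac12+o(1)\Big)(s-x_n)sL+O(sL).
\]
By Proposition \ref{macro}, $R(k)\to0$ at $s=\lfloor x_n-C\rfloor$ and $R(k)\to\infty$ at $s=\lceil x_n+C\rceil$. This locates $k_*$. For $k>k_*$ we have $\pi(k)\sim\pi_1(k)$ by \eqref{nu}, so Proposition \ref{macro} gives part 2.
\end{proof}

\begin{proof}[Proof of Proposition \ref{macro}]
\textbf{Step 1: choice of $S$.} Start from the set given by Proposition \ref{dich}. Add or remove single vertices as long as this increases $e(S)-m$. That quantity stays above $(1-o(1))s^2/2$. By the union bound at the end of the proof of Lemma \ref{rare}, outside a negligible event no set of at most $2s$ vertices spans more than $(1+o(1))s^2/2$ edges. So $v\sim s$ and $m=o(s^2)$ throughout, and at the end all $D_x\le v/2$. As $N\sim k$, also $j(S)+t(S)=o(s^3)$.

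We may assume that $\kappa$ is bounded or tends to infinity. Put $j=j(S)$ in the first case and $j=0$ in the second. Let $s',\rho'$ be the parameters of $k-j$. Set $\delta=1/\log s$, $U=\{x:D_x>\delta v\}$, $\eta_x=D_x/v$ and
\[
y=\sum_{u\notin S\cup U}\binom{D_u}2+t(S)+j(S)-j.
\]
Let $E_1$ be the set of pairs counted by $D_x$ for some $x\in U$. Let $m_1=|E_1|$, let $m_{\rm out}$ be the number of these pairs not inside $S$, and let $m_0$ be the number of non-edges of $S$ not in $E_1$. By \eqref{Q}, $N\ge k$ implies that for some $z\ge0$,
\begin{equation}\label{slack}
\binom v3-(v-2-\delta v)m+\sum_{x\in U}\binom{D_x}2+y=k-j+\frac{zv^2}2 .
\end{equation}

\textbf{Step 2: a union bound.} For fixed $S$, each value of $y$ has probability at most $n^{o(s)-\omega^2y/s}$, where $\omega\to\infty$ slowly. We check this for the three parts of $y$; values below $s^2/\sqrt{\log s}$ need no argument. For $t(S)$ use \eqref{ttail} and $t(S)=o(s^3)$. For $j(S)-j$ use \eqref{nu} and $\kappa\to\infty$. For the sum take $\theta=L/(10\delta v)$. Splitting at $D=\delta v/L$ gives
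\[
\sum_{2\le D\le\delta v}\frac{(vp)^D}{D!}e^{\theta\binom D2}\le C(vp)^2+\sum_{D\ge2}n^{-0.9D}.
\]
So by independence the sum exceeds $y$ with probability at most $e^{Cs-\theta y}$.

Deleting the $j$ simple triangles changes none of $G[S]$, $D_x$, $y$, and so accounts for a factor at most $2\lambda^j/j!$. The edges inside $S$ are independent of the others. Hence given $S,U,E_1,m_0,j,y$ occur with probability at most
\[
2\,\frac{\lambda^j}{j!}\,\frac{v^{2m_0}}{m_0!}\,p^{\binom v2-m}\,p^{(1-1/\omega)m_{\rm out}}\,n^{o(s)-\omega y/s}.
\]
Here we bounded a minimum of two probabilities by a weighted geometric mean. Since $|U|\le2m_1/(\delta v)$, there are $n^{o(m_1)}$ choices of $(U,E_1)$. There are $\binom n{s'}n^{o(s)}$ choices of $S$.

Whichever of $v,s'$ is larger, $\binom v3-\binom{s'}3\le\frac{v-2}2\big(\binom v2-\binom{s'}2\big)$. So \eqref{slack} gives
\[
\binom v2-\binom{s'}2\ge(1-o(1))s(\rho'^2+z)+(2-3\delta)m-(1+o(1))v\sum_{U}\eta_x^2-3y/s .
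\]
Also $v\sum_U\eta_x^2\le(\frac12+o(1))m_1$. Indeed $\eta_x\le\frac12$, and since $m=o(v^2)$, for each fixed $\e$ only $o(m_1)$ non-edges of $S$ have $\eta_x>\e$ at both ends. Finally $v^2p^{1-3\delta}\le Cs\,n^{-(1-o(1))(1-\alpha)}$. After summing over $S$, our bound becomes
\begin{gather}\label{master}
\frac{\lambda^j}{j!}\binom n{s'}p^{\binom{s'}2}\frac{(Cs)^{m_0}}{m_0!}\,n^{-(1-o(1))\Theta+o(s+m_1)},\\
\Theta=s(\rho'^2+z)+(1-\alpha)m_0+\Big(m_1-v\sum_U\eta_x^2\Big)+\frac{\omega y}s.\notag
\end{gather}
Compare this with Lemma \ref{plant}. Outside a negligible event,
\[
m_1=O(s),\quad z=O(1),\quad y=o(s^2),\quad (1-\alpha)m_0=O(s),\quad m_0=o(s\log s).
\]
When $\alpha\ge1/2$, the last bound comes from the factor $(Cs)^{m_0}/m_0!$. It follows that $|U|=O(\log s)$ and, by \eqref{slack}, that $|v-s'|=o(\log s)$.

\textbf{Step 3: the variational problem.} For $x\in U$ let $r_x=1-\eta_x$ if $x\in S$ and $r_x=\eta_x$ otherwise. Put $A=\rho'^2+2m_0/v+z$. Only $o(s)$ pairs lie inside $U$, so dividing \eqref{slack} by $v^2/2$ gives
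\begin{equation}\label{mod}
v-s'-|U\cap S|+\sum_Ur_x^2=A+o(1).
\end{equation}
Since $\eta_x(1-\eta_x)=\phi(r_x^2)$,
\begin{equation}\label{var}
\frac\Theta s\ge\rho'^2+\frac{1-\alpha}2(A-\rho'^2)+\frac{1+\alpha}2z+\sum_U\phi(r_x^2)-o(1).
\end{equation}
By Lemma \ref{phi} and \eqref{mod}, the last sum is at least $\phi(A)-o(1)$. By concavity, $\frac{1-\alpha}2A+\phi(A)$ is minimized over $A\ge\rho'^2$ at $A=\rho'^2$ or $A=1$. Therefore $\Theta/s\ge I_0(k-j)-o(1)$, and \eqref{master} matches Lemma \ref{plant} up to $n^{o(s)}$.

If two of the $\eta_x$ exceed a fixed $\e$, strictness in Lemma \ref{phi} gains a factor $n^{-c(\e)s}$, so this is negligible. Thus $\eta_x=o(1)$ for all $x$ except one vertex $w$. With the bounds of Step 2 this gives $\sum_{x\ne w}\binom{D_x}2=o(s^2)$.

\textbf{Step 4: optimizing $j$.} If $\kappa\to\infty$, then $I=I_0+o(1)$ and we are done. Let $\kappa$ be bounded, so that $\alpha\to0$ and $L\asymp s\log s$. Write $j=\zeta s^2/2$, where $\zeta=o(s)$. Then $s-s'=\zeta+\rho'^2-\rho^2+O((1+\zeta)^2/s)$. Put $\kappa_+=\max(\kappa,1)=\kappa+O(1/\log s)$. By Stirling's formula,
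\[
\log\frac{\lambda^jB(k-j)/j!}{\binom nsp^{\binom s2}}=-sL\big((\kappa_+-1)\zeta+\rho^2+\phi(\rho'^2)+o(1)\big)-\tfrac12\zeta s^2\log\zeta+O(\zeta s^2+\zeta^2L).
\]
For $\zeta$ above a large constant, the last two terms total at most $-\frac14\zeta s^2\log\zeta$. In particular $\zeta=o(\log s)$ outside a negligible event. For bounded $\zeta$ they are $o(sL)$, and $\phi(\rho'^2)=\phi(\rho^2-\zeta)+o(1)$. By concavity the bracket is smallest at $\zeta=0$ or $\zeta=\rho^2$. Its minimum is $\min(\rho,\kappa_+\rho^2)=I+o(1)$.
\end{proof}

\section{Triangles outside the core}\label{s6}

From now on also $k\le\binom n3-n^{2.1}$, so $n-s\ge2n^{0.1}$. We speak of the \emph{small case} if $s\le n^{3/5}$ and of the \emph{large case} otherwise.

Let $\cH^+$ be the family of graphs $H$ with vertex set $W\subseteq[n]$ such that $v=|W|$ is within $\log s$ of $s$, there are at most $3s\log s$ non-edges, and at most one vertex has degree below $s/3$. Let $\cH$ consist of those with minimum degree at least $T_0$.

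Suppose $\cA_W$ and $\cA_{W'}$ both hold, with $G[W],G[W']\in\cH^+$. Then $|W'\setminus W|<s/10$, since $G-W$ has few non-simple triangles. So every vertex of degree at least $s/3$ in $G[W']$ lies in $W$. If $G[W']\in\cH$, so does the remaining vertex. Hence $G$ has at most one such set for $\cH$, and at most $n^2$ for $\cH^+$.

Let $\cH_0$ consist of those $H\in\cH$ whose complement $F$, with a vertex $w$ of maximum $F$-degree, satisfies
\[
e(F)\le s\log s,\qquad\sum_{x\ne w}(\deg_Fx)^2\le\e_ns^2,\qquad \deg_Hw>v/100\ \text{ or }\ e(F-w)=0,
\]
where $\e_n\to0$ slowly. Put $\Phi_v(y)=\P(O_v\ge y)$ and
\[
P_H=\P(G[W]=H,\ \cA_W,\ N\ge k),\qquad M_H(x)=\P(G[W]=H)\,\Phi_v(k-x-\Delta(H)),\qquad M_H=M_H(0).
\]

\begin{proposition}\label{outside}
We have $\sum_{\cH}|P_H-M_H|=o(\pi(k))$ and $\pi_1(k)=\sum_{\cH_0}M_H+o(\pi(k))$.
\end{proposition}

We first record two properties of $\Phi_v$. For $u\notin W$ let $D_u$ be its number of neighbors in $W$. Put
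\[
V=\sum_{u\notin W}\binom{D_u\wedge T_0}2,\qquad b=vp,\qquad\mu=\E V\asymp(n-v)b^2,\qquad\Lambda=L^{100}(1+\mu)^{1/3}.
\]
Call $y$ \emph{good} if $\Phi_v(y)\ge e^{-\Lambda}$. Whenever $\Phi_v(y-1)\ge e^{-2\Lambda}$,
\begin{equation}\label{ratio}
\frac{\Phi_v(y-1)}{\Phi_v(y)}\le\begin{cases}L^{200}&\text{in the small case,}\\1+n^{-1/40}&\text{in the large case.}\end{cases}
\end{equation}
If $\mu\le L^{200}$, this is Lemma \ref{smooth} with $X=Z$. Otherwise condition on those $D_u$ that exceed $2$, and take $X=\#\{u:D_u=2\}$. Outside an event of probability $e^{-c\mu}$, this is binomial with mean of order $\mu$. In the large case $\mu\ge cn^{0.1}$.

Let $\nu'$ be the maximal number of edge-disjoint triangles in $G-W$. It is independent of $V$. In the large case, \eqref{ratio} and \eqref{nu} show that values of $Z$ or $\nu'$ above $L$ contribute $o(\Phi_v(y))$. Hence, for good $y$ and $|x|\le L^{100}$,
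\begin{equation}\label{flat}
\P(V\ge y+x)\sim\P(V+\nu'\ge y+x)\sim\Phi_v(y)\qquad\text{in the large case.}
\end{equation}

Second, put $\gamma(x)=1+\sqrt x+x/s$, and let $y_*$ be the largest integer with $\Phi_v(y_*)\ge\frac12$. If $y_*+x$ is not good and $x\le s^2\log^2s$, then
\begin{equation}\label{far}
\Phi_v(y_*+x)\le e^{-\Lambda/2}n^{-L\gamma(x)}.
\end{equation}
For this it suffices that $-\log\Phi_v(y_*+x)\ge6L^3\sqrt x$. If $x\le L^{180}(1+\mu)^{2/3}$, this holds because $\Lambda\ge6L^3\sqrt x$. For larger $x$, Bernstein's inequality gives the lower bound $cL^{-40}\min(x^2/(1+\mu),x)$, which is enough.

\begin{lemma}\label{low}
For $H\in\cH^+$ and good $y$, $\ \P(\cA_W,\ N-\Delta(H)\ge y\mid G[W]=H)\ge(1-o(1))\Phi_v(y)$.
\end{lemma}

\begin{proof}
Call $u\notin W$ \emph{spoiled} if its neighborhood contains a non-edge of $H$. In the small case, consider the event that all triangles of $G-W$ are simple and $V+\nu'\ge y$. By Lemma \ref{poi} it has probability $(1+o(1))\Phi_v(y)$, as $\Lambda=o(n^{0.1})$. It implies the desired event unless some $D_u\ge T_0$ or some vertex is spoiled. By \eqref{ratio}, these exceptions cost at most
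\[
Cn\frac{b^{T_0}}{T_0!}\Phi_v(y-T_0^2)+Cn(s\log s)p^2\,\Phi_v(y-2T_0)=o(\Phi_v(y)).
\]
In the large case, require instead that all triangles of $G-W$ are simple and $V\ge y+L^2T_0^2$, and use \eqref{flat}. Large $D_u$ are excluded as before. The event that $i=\lceil L^2\rceil$ vertices are spoiled costs at most $\frac{(CL)^i}{i!}\Phi_v(y)=o(\Phi_v(y))$.
\end{proof}

\begin{lemma}\label{shift}
For $0\le x\le s^2\log^{30}s$ we have $\sum_{\cH^+}M_H(x)\le n^{C\gamma(x)}\pi(k)$. The terms for which $k-x-\Delta(H)$ is not good contribute at most $e^{-L^{100}/2}n^{C\gamma(x)}\pi(k)$. Also $\sum_{\cH^+}M_H\le2n^2\pi(k)$.
\end{lemma}

\begin{proof}
By Lemma \ref{low}, the good terms total at most $(1+o(1))n^2$ times the probability that $N\ge k-x$ and some $W$ satisfies $\cA_W$ and $G[W]\in\cH^+$. Let $x\ge1$ and $x_1=\min(x,s^2/100)$. In such a graph, join each of $\lceil x/x_1\rceil$ outside vertices to $\lceil3\sqrt{x_1}\rceil$ new neighbors in $W$ that span at least half of their pairs. This adds $O(\gamma(x))$ edges and gives $N\ge k$. Both the change in probability and the number of preimages are at most $n^{C\gamma(x)}$. This bounds the good terms, for all $x\le2s^2\log^{30}s$.

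Group the other terms by $v$ and by $x'=k-x-\Delta(H)-y_*\le s^2\log^2s$. By \eqref{far}, each is at most $2e^{-\Lambda/2}n^{-L\gamma(x')}$ times the good term $M_H(x+x')$. Now sum, using $\gamma(x+x')\le\gamma(x)+\gamma(x')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{outside}]
We begin with a deterministic observation. Let $1\le T\le T_0$ and $U=\{u\notin W:D_u\ge T\}$. Delete the edges between $U$ and $W$, and the edges of the triangles counted by $t(W)$. In the remaining graph,
\begin{equation}\label{wit}
V+\nu'\ge N-\Delta(H)-\sum_U\binom{D_u}2-3T\,t(W),
\end{equation}
where the right side refers to the original graph. The event $\{V+\nu'\ge y\}$ is increasing and has probability at most $C\Phi_v(y)$, so the BK inequality applies. Write $\beta_t=\max_W\P(t(W)\ge t)$.

\textbf{Step 1: the upper bound.} Let $P_H'$ be $P_H$ with the extra condition $t(W)\le s^2\log s$. We claim that
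\begin{equation}\label{up}
P_H'\le(1+o(1))M_H+\text{errors whose sum over $\cH$ is negligible.}
\end{equation}
By \eqref{wit} with $T=T_0$, the part of $P_H'$ with $t(W)=t$ is at most $C\beta_tM_H(3T_0t)$. For $T_0^4<t\le s^2\log s$ we have $\gamma(3T_0t)=o(t^{2/3})$. So these parts are negligible by \eqref{ttail} and Lemma \ref{shift}.

On $t(W)\le T_0^4$ we have $V+\nu'\ge y:=k-\Delta(H)-T_0^4$. Suppose first that $k-\Delta(H)$ is not good. By \eqref{ratio} and Lemma \ref{shift}, these $H$ contribute at most $L^{CT_0^4}e^{-L^{100}/2}n^{C\gamma(T_0^4)}\pi(k)$, which is negligible. Now let $k-\Delta(H)$ be good. In the large case \eqref{flat} gives the claim. In the small case, $t(W)=0$ contributes at most $(1+o(1))M_H$ by Lemma \ref{poi}. The values $1\le t\le T_0^4\le2L$ contribute at most $C\sum_tn^{-ct^{2/3}}L^{600T_0t}M_H=o(M_H)$. This proves \eqref{up}.

\textbf{Step 2: one exceptional vertex.} Let $S$ be as in Proposition \ref{macro}. We show that it is negligible that two vertices outside $S$ each have at least $T_0$ neighbors in $S$. Let $w\notin S$ have the largest number $r$ of such neighbors. Take $W=S\cup\{w\}$, $H=G[W]$ and $T=T_0^{1/10}$. Then $t(W)\le s^2\log s$ and $D_u\le r+1$.

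Put $\xi=\lfloor\sum_UD_u\log(D_u/b)\rfloor$. Since some $D_u\ge T_0$, we have $\xi/(T^2L)\to\infty$ in both cases. Also $n\sum_{D\ge T}(eb/D)^D(D/b)^{0.9D}=o(1)$. So by an exponential moment bound, the level $\xi$ is reached with probability at most $2e^{-0.9\xi}$. With $\theta=r^{-1}\log(r/b)$, Lemma \ref{grow} and Proposition \ref{macro} give
\[
\sum_U\binom{D_u}2\le x:=\min\Big(\frac{\xi+1}{2\theta},\ \e_ns^2\Big).
\]
By \eqref{wit}, given $H,w,\xi$ and $t(W)=t$ occur with probability at most $C\min(e^{-0.9\xi},\beta_t)M_H(x+3Tt)$.

Let $i=o(s)$ be least with $0.9(ir+\binom i2)\ge x$, and give $w$ a uniformly random set of $i$ new neighbors in $S$. The old neighbors of $w$ meet $o(rs)$ non-edges of $S$, and $S$ has $o(s^2)$ non-edges. So with probability at least $\frac12$ we gain $x$ triangles. Double counting and Lemmas \ref{grow} and \ref{shift} bound the sum of $M_H(x+3Tt)$ over the relevant pairs $(H,w)$ with given $r$ by
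\[
Cs\big(3(r+i)/b\big)^in^{C\gamma(3Tt)}\pi(k)\le e^{0.6\xi}n^{C\gamma(3Tt)}\pi(k).
\]
Finally $\min(e^{-0.9\xi},\beta_t)\le e^{-0.75\xi}\beta_t^{1/6}$. Splitting at $t=CT^3$ and using \eqref{ttail} gives $\sum_t\beta_t^{1/6}n^{C\gamma(3Tt)}\le n^{CT^2}$. As $\xi\gg T^2L$, the sum over $r,\xi,t$ is negligible.

\textbf{Step 3: conclusion.} Let $W$ be $S$ together with the outside vertex having at least $T_0$ neighbors in $S$, if there is one. The argument of Step 2 used only that some other vertex has $T_0$ neighbors in $W$. So outside a negligible event $\cA_W$ holds, $G[W]\in\cH$ and $t(W)\le s^2\log s$. Therefore
\[
\pi_1(k)-o(\pi(k))\le\sum_\cH P'_H\le\sum_\cH P_H\le\pi_1(k).
\]
Lemmas \ref{low} and \ref{shift} give $P_H\ge(1-o(1))M_H$ up to errors with negligible sum. With \eqref{up}, this proves $\sum_\cH|P_H-M_H|=o(\pi(k))$.

By Proposition \ref{macro}, the graph $H=G[W]$ lies in $\cH_0$ with one possible exception. This is that the added vertex $w$ has degree $r\le v/100$ while $S$ has a non-edge. Filling that non-edge creates at least $v/3$ triangles. So we may then delete any $i=\min(r,\lfloor v/(4r)\rfloor)$ edges at $w$ without a net loss. By double counting and Lemma \ref{shift}, such $H$ have
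\[
\sum M_H\le\sum_{T_0\le r\le v/100}Cs^3n\,(2eb/r)^i\cdot 2n^2\pi(k).
\]
Here $(2eb/r)^i\le n^{-10}$. If $i=r$, this follows from $r\ge T_0$. If $i<r$ and $v/r\le\sqrt n$, then $i\ge25$ and $2eb/r\le Cn^{-1/2}$. In the remaining case $i\ge\sqrt n/5$ and $2eb/r\le\frac12$. So these $H$ are negligible.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s7}

Let $\Sigma_\tau$ be the sum of $M_H$ over all $H$ whose complement has type $\tau$. These graphs lie in $\cH$.

\begin{proposition}\label{notype}
The sum of $M_H$ over those $H\in\cH_0$ whose complement has no type is negligible.
\end{proposition}

\begin{proposition}\label{eval}
We have $\sum_\tau|\Sigma_\tau-\Psi_\tau|=o(\pi(k))$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $s<x_n-\log x_n$, use Theorem \ref{thm1}. Otherwise Propositions \ref{outside}, \ref{notype} and \ref{eval} give $\pi_1(k)=\Psi(k)+o(\pi(k))$. For $k\le L^4$ apply \eqref{split}. For $k>L^4$, both $\P(Z\ge k)$ and $\pi(k)-\pi_1(k)$ are negligible.
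\end{proof}

For a triple $\tau=(v,h,m)$, let $v'=v$ if $h=0$ and $v'=v-1$ otherwise. Let $F'$ be a uniformly random graph with $m$ edges on $[v']$. Fix an $h$-set $A\subseteq[v']$, the leaves of the star. By \eqref{Q}, the complement of the union of $F'$ and the star has $\Delta_\tau+Y$ triangles, where
\[
Y=Q(F')+\#\{\text{edges of $F'$ meeting }A\}.
\]
Note that $Y$ increases with $F'$ and with $A$. For types with $q>s^{1/100}$,
\begin{equation}\label{sig}
\Sigma_\tau=M_\tau\,\P\big(\Delta_\tau+Y+O_v\ge k,\ \dm(F')<T_\tau\big).
\end{equation}
By Proposition \ref{outside}, $\sum_\cH M_H\le2\pi(k)$. Hence every triple with $|v-s|\le\log s$, $m\le s\log s$ and $r\ge v/200$ satisfies
\begin{equation}\label{alt}
M_\tau\,\P\big(\Delta_\tau+Y+O_v\ge k,\ \dm(F')\le s/2\big)\le2v\,\pi(k).
\end{equation}

\begin{proof}[Proof of Proposition \ref{notype}]
Let $F$ be the complement of $H$. Let $w$ be a vertex of maximum degree $h$ in $F$, and put $m=q-h$ and $\tau=(v,h,m)$.

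\textbf{Case 1: $q\le s^{1/100}$.} Here $(1-o(1))g_\tau$ graphs have type $\tau$. So $\Sigma_\tau\sim\Psi_\tau$, and these $\Psi_\tau$ sum to $O(\pi(k))$. If $F$ has no type, then $h\ge2$ and $j=\sum_{x\ne w}(\deg_Fx-1)_+$ lies in $[1,2m]$. Such an $F$ arises from a star and a matching by $j$ identifications of vertices. So there are at most $(Cq^2/v)^jg_\tau$ of them, and $Q(F)\le\binom h2+jh/2$.

For $i\le m$ let $\tau_i=(v,h+i,m-i)$. Then $g_\tau\le(Cqv)^ig_{\tau_i}$ and $\Delta_{\tau_i}\ge\Delta_\tau+ih$. For $j\ge2$ take $i=\lceil j/2\rceil\le2j/3$. The contribution is at most $(Cq^3v^{-1/3})^j\Psi_{\tau_i}$, which is negligible after summation. For $j=1$ we have $Q(F)=\binom h2+1$. For all integers $z$,
\[
\P(Z\ge z)\le C\sqrt v\,\P(Z\ge z+1)+Cv^{-1/2}\P(Z\ge z-1).
\]
So this contribution is at most $Cq^3v^{-1/2}(\Psi_\tau+\Psi_{\tau_1})$, which is also negligible after summation.

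\textbf{Case 2: $q>s^{1/100}$.} Now $\tau$ is a type, $r>v/100$, and $F'=F-w$ has $T_\tau\le\dm(F')\le h$. Put $T=T_\tau^{1/10}$ and $a=2m/v$, so that $T/a\to\infty$. Let $U$ be the set of vertices of $F'$ with degree $D_u\ge T$, and let $E=\sum_UD_u$. The number $e$ of edges meeting $U$ is at least $\max(E/2,T_\tau)$. Deleting them lowers $Y$ by at most
\[
x=\sum_U\binom{D_u}2+ET=o(s^2).
\]
Since $x\le eh+\binom e2$, the least $i$ with $ih+\binom i2\ge x$ satisfies $i\le e$ and $i=o(s)$.

View $F'$ as a sequence of $m$ ordered pairs. Given $U$ and $(D_u)$, the positions of the vertices of $U$ can be chosen in at most $\prod_U(2m)^{D_u}/D_u!$ ways. For each choice, the probability that these positions are so filled and that the other $m-e$ pairs form a given sequence is at most $(3/v)^E$ times the probability of that sequence in the model with $m-e$ edges.

Add $e-i$ random edges to those $m-e$, and add $i$ leaves to the star. This produces the model for $\tau_i=(v,h+i,m-i)$, with no fewer triangles than $H$. With probability at least $\frac12$ the degree condition of \eqref{alt} holds. So $U,(D_u)$ contribute at most
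\[
\prod_U\frac{(3a)^{D_u}}{D_u!}\cdot\frac{M_\tau}{M_{\tau_i}}\cdot4v\,\pi(k).
\]
We have $M_\tau/M_{\tau_i}\le(C(h+i)/a)^i$. As $h/T\to\infty$, the parameter $\theta$ of Lemma \ref{grow} satisfies $\theta T=o(\log(T/a))$. That lemma therefore gives $M_\tau/M_{\tau_i}\le s^C\prod_U(D_u/a)^{0.6D_u}$. The contribution is thus at most $s^C\pi(k)\prod_U(a/D_u)^{0.3D_u}$. Now $v\sum_{D\ge T}(a/D)^{0.3D}$ is smaller than any power of $1/s$, both for $m\le s^{3/5}$ and for $m>s^{3/5}$. Summing over $U\neq\emptyset$, $(D_u)$ and $\tau$ finishes the proof.
\end{proof}

For Proposition \ref{eval}, it remains to treat types with $q>s^{1/100}$ and $m\ge1$, since $\Sigma_\tau=\Psi_\tau$ when $m=0$. For the rest of this section put
\[
\ell=(\log s)^{200},\quad\mu=\frac{2m^2}v,\quad\sigma^2=1+\frac{mq}v,\quad\psi(x)=\min\Big(\frac{x^2}{\sigma^2},x\Big),\quad\Lambda=\ell^6\min\Big\{\Big(1+\frac{m^2}v\Big)^{1/3},L\Big\}.
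\]
Let $\widetilde Y$ be $Y_\tau$ without the truncation at $m^{3/2}$, and let $\bar y=\lfloor\E\widetilde Y\rfloor\le2\sigma^2$.

A uniform graph with $i\le s\log s$ edges is obtained from independent $\Poi(2i/v')$ numbers of half-edges, paired at random, by conditioning on an event of probability at least $e^{-C\log^2s}$. We call this \emph{Poissonization}. The number of edges of $F'$ meeting $A$ is hypergeometric, and $\E\Delta(F')=O(\log^3s)$. So Bernstein's inequality gives, for every triple with $m\le s\log s$,
\begin{equation}\label{conc}
\P(Y\ge\bar y+x,\ \dm(F')<T_+)\le e^{\ell-\psi(x)/\ell},\qquad\P(Y\ge\bar y-\ell\sigma,\ \dm(F')<T_+)\ge\tfrac12 .
\end{equation}
The first bound also holds for $\P(Y_\tau\ge\bar y+x)$.

\begin{lemma}\label{lind}
Suppose $m\le s^{0.9}$ or $L\le s^{1/4}$. If $\P(Y_\tau+Z\ge y)\ge e^{-\Lambda}$, then
\[
\P(Y+Z\ge y,\ \dm(F')<T_\tau)=(1+o(1))\P(Y_\tau+Z\ge y).
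\]
\end{lemma}

\begin{proof}
Write $T=T_\tau$ and $\Gamma(y)=\P(\widetilde Y+Z\ge y)$. Let $R=100\log\ell$ if $m\le s^{3/5}$, and $R=\ell\sqrt{\Lambda/\mu}$ otherwise. In the first case $\Lambda\le s^{1/15+o(1)}$. In the second, $R\le s^{-1/20}$ and the hypothesis gives $\Lambda\le m^{1/3}s^{-1/40}$. So in both cases
\begin{equation}\label{err}
e^{RT^2}=s^{o(1)},\qquad \frac mv\Big(R+R^2\big(\sqrt{m\Lambda}+\Lambda\big)\Big)\le s^{-c}.
\end{equation}
Apply Lemma \ref{smooth} to the Poisson part of $\widetilde Y+Z$. It gives $\Gamma(y'-1)\le e^\theta\Gamma(y')$ whenever $\Gamma(y'-1)\ge e^{-2\Lambda}$, with $\theta\le R/10$ in the first case and $\theta=o(R)$ in the second. The truncation changes $\Gamma(y)$ by at most $\mu m^{-3/2}\Gamma(y-1)=o(\Gamma(y))$, so we may ignore it.

\textbf{Step 1: smoothing.} For fixed real $u$ let $\chi_u(t)=(1+e^{-R(t-y+1/2)-u})^{-1}$. If $X$ is a standard logistic variable, then
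\[
\E\chi_u(\widetilde Y+Z)=\E\,\Gamma\big(y-\tfrac12+(X-u)/R\big)\sim\Gamma(y).
\]
This is dominated convergence: the integrand divided by $\Gamma(y)$ tends to $1$ and is at most $e^{|X-u|/5}$. On the integers,
\[
\chi_{-u}-2e^{-u}\chi_0\le\mathbf 1_{[y,\infty)}\le(1+e^{-u})\chi_u.
\]
So it suffices to prove, for each $\chi=\chi_u$, that $\E[\chi(Y+Z);\dm(F')<T]\sim\E\chi(\widetilde Y+Z)$.

\textbf{Step 2: one replacement.} Add the edges of $F'$ in random order. Let $F_i$ be the graph after $i$ steps, and $Y_i$ the corresponding value of $Y$. Write $\widetilde Y=\sum_{i<m}\xi_i$, with independent
\[
\xi_i\sim\Poi\big((4i+2)/v\big)+\Bin\big(1,1-(1-h/v)^2\big).
\]
Put $f_i(t)=\E\chi(t+\xi_i+\dots+\xi_{m-1}+Z)$. Then $f_{i+1}\le f_i\le1$. The functions $f_i$ inherit from $\chi$ the bounds $0\le f_i'\le Rf_i$ and $|f_i''|\le R^2f_i$.

Suppose $\dm(F_i)<T$. Let $\varpi$ be the law of $(\deg_{F_i}x,\mathbf 1_A(x))$ for a uniform vertex $x$, and let $\varpi'=\Poi(2i/v')\otimes\Bin(1,h/v')$. For independent samples $(D,\iota),(D',\iota')$ from $\varpi$, set
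\[
K(\varpi)=\E f_{i+1}\big(Y_i+D+D'+\max(\iota,\iota')\big),
\]
and define $K(\varpi')$ likewise. Joining two vertices at distance more than two raises $Y_i$ by exactly $D+D'+\max(\iota,\iota')$. Two independent uniform vertices are closer than that with probability $O(T^2/v)$. Under $\varpi'$ this sum has the law of $\xi_i$, up to a change of $O(\log s/v)$ in the parameters. Hence
\[
\big|\E[f_{i+1}(Y_{i+1})\mid F_i]-K(\varpi)\big|+\big|K(\varpi')-f_i(Y_i)\big|\le s^{o(1)}\frac Rv f_i(Y_i).
\]

To compare $K(\varpi)$ with $K(\varpi')$, replace one sample at a time. Let $\varphi(D,\iota)$ be the integrand averaged over the other sample. The two laws give $\iota$ the same distribution and $D$ the same mean. So we may subtract $\varphi(0,\iota)+D(\varphi(1,0)-\varphi(0,0))$ from $\varphi$. The remainder vanishes at $D=0$, and by Taylor's theorem it is at most $CR^2D^2e^{R(D+T+1)}f_i(Y_i)$ in absolute value.

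The values $D\ge T$ contribute at most $s^{-10}f_i(Y_i)$. For $1\le D<T$, Poissonization and Chernoff's bound give $|\varpi-\varpi'|(D,\iota)\le C(\sqrt{m\Lambda}+\Lambda)/v$ outside an event of probability $e^{-3\Lambda}$. Off that event, \eqref{err} yields
\[
\E[f_{i+1}(Y_{i+1})\mid F_i]=(1+o(1/m))f_i(Y_i).
\]

\textbf{Step 3: iteration.} Let $u_i=\E[f_i(Y_i);\dm(F_i)<T]$. Step 2 shows that
\[
u_{i+1}=(1+o(1/m))u_i+O(e^{-3\Lambda})-u'_{i+1},\qquad u_i'=\E\big[f_i(Y_i);\ \dm(F_{i-1})<T=\dm(F_i)\big].
\]
Since $u_0\sim\Gamma(y)\ge e^{-\Lambda}$, we get $u_i\le(1+o(1))u_0$ for all $i$. On the event defining $u_i'$, delete the $T$ edges at a vertex of degree $T$. All degrees drop below $T$, and $Y_i$ drops by at most $2T^2$. Given these $T$ edges, the law of the others is at most twice the law of $F_{i-T}$. A union bound over stars gives
\[
u_i'\le2v\frac{(6m/v)^T}{T!}e^{2RT^2}u_{i-T}\le s^{-10}u_0 .
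\]
Therefore $u_m\sim u_0$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{eval}]
There are fewer than $s^3$ types, so an error $s^{-4}\pi(k)$ for each is harmless. Both $Y_\tau$ and, when $\dm(F')<T_\tau$, the variable $Y$ are at most $x_{\max}=m(1+\sqrt m+T_+)\le s^{1.6}$.

\textbf{Step 1: the types excluded from Lemma \ref{lind}.} Let $m>s^{0.9}$ and $L>s^{1/4}$. Take $i=\lceil s^{0.85}\rceil$, $i'=\lfloor s^{0.7}/10\rfloor$ and $\tau'=(v,h+i,m-i+i')$. Then $\Delta_{\tau'}\ge\Delta_\tau+s^{1.6}$ and $M_\tau/M_{\tau'}\le s^{Ci}(2p)^{i'}\le e^{-s^{0.9}}$. By \eqref{alt}, both $\Sigma_\tau$ and $\Psi_\tau$ are harmless.

\textbf{Step 2: the cost of $x$ more triangles.} Define $x_0$ by $\psi(x_0)=\Lambda/\ell$, so that $\ell^2\sigma\le x_0\le\ell^5\sigma^{4/3}\le v$. We claim that for $x_0/2\le x\le x_0+x_{\max}$,
\begin{equation}\label{cost}
M_\tau\,\Phi_v(k-\Delta_\tau-\bar y-x)\le e^{\psi(x)/(4\ell)}\pi(k).
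\end{equation}
Such $x$ are at most $m\min(q,v)/10$. Compare $\tau$ with either of the triples
\[
\tau'=(v,h+i,m-i),\ \ i=\big\lceil\min(\sqrt{5x},5x/h)\big\rceil;\qquad \tau'=(v,h,m-i),\ \ i=\lceil3x/v\rceil .
\]
In both, $i\le m$ and $i=o(s)$. Passing to $\tau'$ lowers $\bar y$ by at most $i\log^2s$ and does not increase $\sigma$. It raises $\Delta_\tau$ by $ih+\binom i2$ or by $i(v-2)$, respectively. So by \eqref{conc}, with probability at least $\frac12$ the model for $\tau'$ has small degrees and at least $\Delta_\tau+\bar y+x$ triangles. Also $M_\tau/M_{\tau'}$ is at most $s^{Ci}$ or $n^{Ci}$, respectively. By \eqref{alt}, the left side of \eqref{cost} is at most $e^{c(x)}\pi(k)$, where
\[
c(x)=C\min\big\{\sqrt x\log s,\ (1+x/h)\log s,\ (1+x/v)L\big\}.
\]
As $c(x)/x$ decreases and $\psi(x)/x$ does not, it suffices to check that $c(x_0)\le\Lambda/(16\ell^2)$. If $\Lambda=\ell^6L$, use the third entry. Otherwise, if $h\le m$, use the first entry and $\sigma^2\le2(1+m^2/v)$. If $h>m$, then $h\ge s^{1/100}/2$ and $\sigma^2\le1+2h^2/v$. So $x_0\le h$, and the second entry applies.

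\textbf{Step 3: conclusion.} In \eqref{sig} and in $\Psi_\tau$, condition on $V=O_v-Z$ and put $y=k-\Delta_\tau-V$.

Suppose $y\le\bar y+x_0$. We check that $\P(Y_\tau+Z\ge y)\ge e^{-\Lambda}$. If $\sigma^2=O(\Lambda/\ell)$, then $y\le C\Lambda/\ell$ and $Z$ alone suffices. Otherwise $x_0=o(\sigma^2)$. Since $r>v/100$, one of the two summands of $Y_\tau$ has variance of order $\sigma^2$. By Stirling's formula it exceeds its mean by $2x_0$ with probability $e^{-O(\Lambda/\ell)}$, while the other is within $x_0$ of its mean with probability at least $\frac12$. So Lemma \ref{lind} applies, and the parts of $\Sigma_\tau$ and $\Psi_\tau$ coming from these $y$ agree up to a factor $1+o(1)$.

Suppose $y>\bar y+x_0$. By \eqref{conc}, both conditional probabilities are at most
\[
\sum_{x_0/2\le x\le x_{\max}}e^{\ell-\psi(x)/\ell}\,\P(Z\ge y-\bar y-x)+Ce^{-x_0/2}\,\P(Z\ge y-\bar y-x_0).
\]
The last term bounds $\P(Z\ge y-\bar y-x_0/2)$. Multiply by $M_\tau$, average over $V$ and apply \eqref{cost}. The result is at most $e^{-\ell}\pi(k)$, which is harmless.
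\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{s8}

Part 1 follows from Theorem \ref{thm1} and the vertex-disjoint case of Lemma \ref{poi}. For part 2, uniqueness was shown at the start of Section \ref{s6}. The rest is Propositions \ref{outside}, \ref{notype} and \ref{eval}, together with $\pi(k)\sim\pi_1(k)$.

In part 3 we have $\kappa\to\infty$, so $j=0$ in Section \ref{s5}. Outside a negligible event, the right side of \eqref{var} is $I_0+o(1)$. As $\alpha_0<1$ and $\rho_0\ne\rho_c$, the minimizer is unique. Hence $z=o(1)$ and $\sum_U\phi(r_x^2)=\phi(A)+o(1)$. Moreover $A\to1$ if $\rho_0>\rho_c$, and $A\to\rho_0^2$ if $\rho_0<\rho_c$. Recall from Step 3 of the proof of Proposition \ref{outside} that a vertex with $o(s)$ neighbors in $S$ joins the core only if $S$ is a clique.

Let $\rho_0>\rho_c$. Then $\sum_U\eta_x=o(1)$ and $m_0\sim(1-\rho_0^2)s/2$, and \eqref{mod} gives $|S|=s+1$. So the core is $W=S$ and has the stated type. It has two disjoint non-edges, so it contains no $K_s$. A copy of $K_s$ with a vertex outside $W$ would have at least $s-T_0$ vertices outside $W$, contradicting $\cA_W$.

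Let $\rho_0<\rho_c$. Then $m_0=o(s)$, one vertex $w$ has $r_w\to\rho_0$, and $\sum_{U\setminus\{w\}}\eta_x=o(1)$. Now \eqref{mod} gives $|S\setminus\{w\}|=s$. So the core is $S\cup\{w\}$ and has the stated type.

Finally, suppose also that $\rho_0<1/2$, and let $i$ be the largest integer smaller than $1/\rho_0$. Then $i\ge2$, and $i\ge3$ if $\alpha_0\ge1/2$. In either case $i>1+2\alpha_0$. Given a type $\tau$ as above with $m\ge1$, let $\tau'=(v,h+im,0)$. Then
\[
\Delta_{\tau'}-\Delta_\tau\ge m(v-2-ir)\ge cms\ge Y_\tau,\qquad M_\tau/M_{\tau'}\le(s^2/p)^m(Cp)^{im}\le n^{-cm}.
\]
So $\Psi_\tau\le n^{-cm}\Psi_{\tau'}$. For fixed $m$ the map $\tau\mapsto\tau'$ is injective. Hence the types with $m\ge1$ have total weight $o(\Psi(k))$, and part 2 completes the proof.\qed

\end{document}
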